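\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tensor}{\otimes}
\newcommand{\C}{\mathcal C}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rend}{end}

\begin{document}

\title[On Brackets of Primitive Elements]
{On Brackets of Primitive Elements in Braided Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pareigis defined Lie algebras in the category $\YD^K_K$ of
Yetter-Drinfeld modules by means of partial $n$-ary brackets, one for
each primitive $n$-th root of unity. His main theorem says that
$x\mapsto x\tensor 1+1\tensor x$ preserves these brackets. We prove it
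in a few lines by moving the first factor of a product to the last
place. Neither braided shuffles nor Gaussian binomial coefficients are
needed. We also give complete proofs of its consequences: primitive
elements and derivations form Lie algebras, and universal enveloping
algebras are Hopf algebras in $\YD^K_K$.
\end{abstract}

\maketitle

\section{Introduction}

Ordinary Lie algebras and Hopf algebras are linked by the fact that,
for every algebra $A$, the map
$$p:A\to A\tensor A,\qquad p(x)=x\tensor 1+1\tensor x,$$
preserves commutators. In a braided category this fails for the braided
commutator. Pareigis found a substitute, first for group graded spaces
\cite{P1} and then for Yetter-Drinfeld modules \cite{P2}. For each
primitive $n$-th root of unity $\zeta$ he defined a bracket on a
subobject $A^n(\zeta)$ of the $n$-th tensor power of $A$. His main
theorem (\cite{P2} Theorem 5.3) says that $p$ preserves all these
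brackets. From it he deduced that the primitive elements of a Hopf
algebra form a generalized Lie algebra, and that each such Lie algebra
has an enveloping Hopf algebra.

The proof in \cite{P2} has three steps. An induction expresses each of
the $2^n$ terms of $p(x_1)\cdots p(x_n)$ by a braid and determines the
length of that braid. The braids of a given length are then counted by
partitions. Finally the product formula for the Gaussian polynomials
shows that the coefficients of the mixed terms vanish. Today the first
step can be quoted as the shuffle formula for the coproduct of a braided
tensor algebra (Schauenburg \cite{Sch}; see also Westerland \cite{We}).
Ardizzoni (\cite{Ar} Section 10) treats Pareigis' brackets in the tensor
algebra of an arbitrary braided vector space, and he too concludes from
the vanishing of Gaussian coefficients. Kharchenko \cite{Kh} places the
brackets of \cite{P1} in a general theory of quantum operations.

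Our aim is to show that all three steps can be omitted, because the
mixed terms need not be computed. Let $s_i$ be the sum of those products
which have exactly $i$ factors of the form $x\tensor 1$, evaluated on a
symmetrized tensor. Moving the first factor to the last place permutes
these products, and it changes every one of them by the same scalar.
This gives $s_i=\zeta^i s_i$, so $s_i=0$ for $0<i<n$.

Rotation of words is a known device for studying $q$-binomial
coefficients at roots of unity; see Sagan \cite{Sa} and the cyclic
sieving phenomenon of Reiner, Stanton, and White \cite{RSW}. The one
variable model of the theorem is Potter's identity $(X+Y)^n=X^n+Y^n$ for
$YX=\zeta XY$ \cite{Po,HMS}. Our contribution is to apply the rotation
directly to the products in $A\tensor A$, where it replaces the shuffle
formula as well as the enumeration.

The main theorem is Theorem \ref{main}. Its proof uses only the
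definitions and formula (\ref{eigen}) of Section \ref{symm}. The rest of
the paper serves to obtain the consequences in full without quoting any
result of \cite{P2}. There the proofs of the Jacobi identities are
condensed versions of those of Pareigis, and the antipode is given by
Takeuchi's geometric series \cite{Ta}.

\section{Symmetrization and Brackets}\label{symm}

Let $k$ be an arbitrary field, $K$ a Hopf algebra over $k$ with
bijective antipode, and $\C=\YD^K_K$ the category of Yetter-Drinfeld
modules, with braiding $\tau$. No finiteness assumptions are made. We
write $M^n$ and $f^n$ for the tensor powers of an object $M$ and of a
morphism $f:M\to M'$. The braid group $B_n$ acts on $M^n$, the generator
$\tau_j$ being the braiding of the factors $j$ and $j+1$. (Powers of
braids are taken in $B_n$.) By naturality of the braiding, $f^n$
commutes with this action.

For $\zeta\in k^*$ put
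$$M^n(\zeta):=\{z\in M^n\mid \tau_j^2\varphi z=\zeta^2\varphi z
\text{ for all }\varphi\in B_n,\ 1\le j<n\}.$$
This is the largest $B_n$-stable subspace on which all $\tau_j^2$ act as
$\zeta^2$. Being an intersection of kernels of morphisms, it is a
subobject of $M^n$. On it the maps $\sigma_j:=\zeta^{-1}\tau_j$ are
involutions satisfying the braid relations, so they define an action of
$S_n$. The map $f^n$ restricts to an $S_n$-linear map
$M^n(\zeta)\to M'^n(\zeta)$. Put $N=N_n:=\sum_{\sigma\in S_n}\sigma$.
From $\sigma_jN=N$ we get
\begin{equation}\label{eigen}
\tau_jNz=\zeta Nz\qquad\text{for }z\in M^n(\zeta),\ 1\le j<n.
\end{equation}

\begin{defn}\label{bracket}
Let $A$ be an algebra in $\C$ with multiplication $\nabla$ and $n$-fold
multiplication $\nabla_n:A^n\to A$, and let $\zeta$ be a primitive
$n$-th root of unity. The {\em bracket} of $z\in A^n(\zeta)$ is
$$[z]=[z]_n:=\nabla_nNz.$$
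\end{defn}

For $n=2$ and $\zeta=-1$ this is the commutator $\nabla(1-\tau)$ on
$A^2(-1)=\Ker(\tau_1^2-1)$. It occurs in the Jacobi identities, so we
admit the case $n=2$, $\zeta=-1$ in characteristic $2$ as well.

\section{Jacobi Identities and Lie Algebras}

Since the brackets are only partially defined, we have to say where they
can be composed. Let $P\in\C$ and let $\zeta$ be a primitive $n$-th root
of unity. Put
$$P^{n+1}(-1,\zeta):=\{z\in P\tensor P^n(\zeta)\mid
(\tau_1^2-1)(1\tensor\sigma)z=0\text{ for all }\sigma\in S_n\}.$$
Let $t_i:=\tau_i\cdots\tau_1$, with $t_0=1$, be the braid that moves the
first factor past the next $i$ factors.

\begin{lma}\label{domains}
Let $[\,.\,]_2:P^2(-1)\to P$ and $[\,.\,]_n:P^n(\zeta)\to P$ be any
morphisms in $\C$.
\begin{enumerate}
\item[(a)] $1\tensor[\,.\,]_n$ maps both $P^{n+1}(\zeta)$ and
$P^{n+1}(-1,\zeta)$ into $P^2(-1)$.
\item[(b)] For $1\le i\le n$ the composite
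$D_i:=(1^{i-1}\tensor[\,.\,]_2\tensor1^{n-i})\,t_{i-1}$ is a well
defined map $P^{n+1}(-1,\zeta)\to P^n(\zeta)$, and
\begin{equation}\label{equiv}
\tau_jD_i=D_{\sigma_j(i)}\tau_{j+1}\qquad(1\le j<n),
\end{equation}
where $\sigma_j$ acts on the index as the transposition $(j,j+1)$.
\end{enumerate}
\end{lma}

\begin{proof}
See the Appendix.
\end{proof}

\begin{defn}[\cite{P2} Definition 4.1]
A {\em Lie algebra} in $\C$ is an object $P$ with morphisms
$[\,.\,]_n:P^n(\zeta)\to P$, one for each $n\ge1$ and each primitive
$n$-th root of unity $\zeta$, such that
\begin{align}
[\sigma z]_n&=[z]_n
 &&(z\in P^n(\zeta),\ \sigma\in S_n),\tag{L1}\\
\sum_{i=1}^{n+1}\big[(1\tensor[\,.\,]_n)(1\ldots i)z\big]_2&=0
 &&(z\in P^{n+1}(\zeta)),\tag{L2}\\
\big[(1\tensor[\,.\,]_n)z\big]_2&=\sum_{i=1}^n[D_iz]_n
 &&(z\in P^{n+1}(-1,\zeta)).\tag{L3}
\end{align}
Here $(1\ldots i)\in S_{n+1}$ is a cycle. A morphism $f$ in $\C$ between
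Lie algebras is a {\em Lie homomorphism} if $[f^nz]=f[z]$ for all
brackets.
\end{defn}

\begin{prop}\label{AL}
With the brackets of Definition \ref{bracket}, every algebra $A$ in $\C$
is a Lie algebra, and every algebra morphism is a Lie homomorphism.
\end{prop}

\begin{proof}
The second claim follows from $Nf^n=f^nN$, and (L1) follows from
$N\sigma=N$. Naturality gives
$\tau(1\tensor\nabla_n)=(\nabla_n\tensor1)t_n$. So on either domain of
Lemma \ref{domains}(a) we have
\begin{equation}\label{double}
\big[(1\tensor[\,.\,]_n)z\big]_2=\nabla_{n+1}(1-t_n)(1\tensor N_n)z.
\end{equation}
The cycles $(1\ldots i)$ represent the right cosets of the stabilizer of
$1$ in $S_{n+1}$. Hence the sum in (L2) is
$\nabla_{n+1}(1-t_n)N_{n+1}z$. By (\ref{eigen}) the braid $t_n$ acts on
$N_{n+1}z$ as $\zeta^n=1$, so this is zero.

For (L3) put $D:=\sum_iD_i$. By (\ref{equiv}) we have
$\tau_jD=D\tau_{j+1}$ and thus $N_nD=D(1\tensor N_n)$. The terms
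$\nabla_nD_i=\nabla_{n+1}(t_{i-1}-t_i)$ add up to
$\nabla_nD=\nabla_{n+1}(1-t_n)$. So $[Dz]_n=\nabla_nD(1\tensor N_n)z$ is
the right hand side of (\ref{double}).
\end{proof}

\section{Primitive Elements and Derivations}

If $A$ is an algebra in $\C$, then so is $A\tensor A$, its product being
$(\nabla\tensor\nabla)(1\tensor\tau\tensor1)$. We write $p=p_0+p_1$ with
the algebra morphisms
$$p_0(x):=1\tensor x,\qquad p_1(x):=x\tensor1.$$
By definition of the product, $p_1(x)p_0(y)=x\tensor y$ and
$p_0(x)p_1(y)=\tau(x\tensor y)$. Denoting the product of $A\tensor A$
again by $\nabla$, we therefore have
\begin{equation}\label{comm}
\nabla(p_0\tensor p_1)=\nabla(p_1\tensor p_0)\tau.
\end{equation}

\begin{thm}\label{main}
For every algebra $A$ in $\C$, every primitive $n$-th root of unity
$\zeta$, and every $z\in A^n(\zeta)$ we have
$$[p^n(z)]=p([z]).$$
\end{thm}

\begin{proof}
For $e_1,\ldots,e_n\in\{0,1\}$ put
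$$F(e_1,\ldots,e_n):=\nabla_n(p_{e_1}\tensor\cdots\tensor p_{e_n})Nz
\ \in\ A\tensor A,$$
and let $s_i$ be the sum of the $F(e_1,\ldots,e_n)$ with
$e_1+\cdots+e_n=i$. Then
$$[p^n(z)]=\nabla_np^nNz=s_0+s_1+\cdots+s_n.$$
Since $p_0$ and $p_1$ are algebra morphisms, $s_0+s_n=p([z])$. It
remains to show that $s_i=0$ for $0<i<n$.

Apply (\ref{comm}) to two neighbouring factors. By (\ref{eigen}) the
resulting $\tau_j$ acts on $Nz$ as $\zeta$, so
$F(\ldots,0,1,\ldots)=\zeta F(\ldots,1,0,\ldots)$. Equivalently,
$$F(\ldots,a,b,\ldots)=\zeta^{b-a}F(\ldots,b,a,\ldots)
\qquad\text{for all }a,b\in\{0,1\}.$$
Now let $e_1+\cdots+e_n=i$ and move $e_1$ to the last place. The
exponents add up to $\sum_j(e_j-e_1)=i-ne_1$. Since $\zeta^n=1$, we get
$$F(e_1,e_2,\ldots,e_n)=\zeta^iF(e_2,\ldots,e_n,e_1).$$
Rotation permutes the sequences with sum $i$, so summing over them gives
$s_i=\zeta^is_i$. For $0<i<n$ we have $\zeta^i\ne1$, hence $s_i=0$. (In
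the additional case $n=2$, $\zeta=-1$ of characteristic $2$, use
$s_1=(1+\zeta)F(1,0)=0$ instead.)
\end{proof}

\begin{cor}
For a Hopf algebra $H$ in $\C$, the primitive elements
$P(H)=\Ker(\Delta-p)$ form a Lie subalgebra of $H$.
\end{cor}

\begin{proof}
As a kernel, $P(H)$ is a subobject of $H$. For $z\in P(H)^n(\zeta)$ we
have $\Delta^nz=p^nz$. Proposition \ref{AL} and Theorem \ref{main} give
$\Delta[z]=[\Delta^nz]=[p^nz]=p[z]$, so $[z]\in P(H)$. The identities
(L1)--(L3) are inherited from $H$.
\end{proof}

Let $\hom$ denote the inner hom of $\C$, and let $E:=\rend(A)=\hom(A,A)$
for an algebra $A$ in $\C$. The algebra $E$ acts on $A$ by evaluation,
and the algebra $E\tensor E$ acts on $A\tensor A$ by
$(\ev\tensor\ev)(1\tensor\tau\tensor1)$. An element $x\in E$ is a
{\em derivation} if $x\cdot\nabla(u)=\nabla(p(x)\cdot u)$ for all
$u\in A\tensor A$.

\begin{cor}
The derivations form a Lie subalgebra $\Der(A)$ of $\rend(A)$.
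\end{cor}

\begin{proof}
Let $R$ be the set of pairs $(x,y)$ in the product algebra
$E\times(E\tensor E)$ with $x\cdot\nabla(u)=\nabla(y\cdot u)$ for all
$u$. It is a subalgebra. It is also a subobject, being the kernel of a
morphism to $\hom(A\tensor A,A)$. So it is closed under all brackets.
Now $\Der(A)$ is the preimage of $R$ under $(\id,p)$, which is a Lie
homomorphism by Theorem \ref{main}.
\end{proof}

\section{The Enveloping Hopf Algebra}

Let $P$ be a Lie algebra in $\C$. Its {\em universal enveloping algebra}
$U=U(P)$ is the quotient of the tensor algebra $\bigoplus_{m\ge0}P^m$ by
the ideal generated by the elements $[z]-Nz$, for all brackets and all
$z$ in their domains. These elements span a subobject, so $U$ is an
algebra in $\C$. By construction the canonical map $\iota:P\to U$ is a
Lie homomorphism, and each Lie homomorphism from $P$ to an algebra $A$
is of the form $g\iota$ for a unique algebra morphism $g:U\to A$.

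\begin{thm}
For every Lie algebra $P$ in $\C$, the algebra $U(P)$ is a Hopf algebra
in $\C$ in which $\iota(P)$ consists of primitive elements.
\end{thm}

\begin{proof}
By Theorem \ref{main}, $p\iota:P\to U\tensor U$ is a Lie homomorphism,
and so is $0:P\to k$. They induce algebra morphisms
$\Delta:U\to U\tensor U$ and $\varepsilon:U\to k$. The coalgebra axioms
are equations between algebra morphisms which hold on the generators
$\iota(P)$. Thus $U$ is a bialgebra in $\C$.

Let $U_m$ be the subobject spanned by the products of at most $m$
elements of $\iota(P)$. The braiding maps $U_i\tensor U_j$ to
$U_j\tensor U_i$, so multiplicativity of $\Delta$ gives
$\Delta(U_m)\subseteq\sum_iU_i\tensor U_{m-i}$. Let $\eta$ be the unit
of $U$. The morphism $h:=\eta\varepsilon-\id$ vanishes on $U_0=k1$.
Hence its convolution power $h^{*r}$ vanishes on $U_m$ for $r>m$. So
$S:=\sum_{r\ge0}h^{*r}$ is a finite sum on each $U_m$ and defines a
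morphism in $\C$. It is a two-sided convolution inverse of
$\eta\varepsilon-h=\id$, that is, an antipode.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{domains}]
Write $Z:=P^{n+1}(-1,\zeta)$. By definition $Z$ is stable under
$\tau_2^{\pm1},\ldots,\tau_n^{\pm1}$, and $\tau_1^2$ is the identity on
$Z$. The braid
$c:=t_{i-1}\tau_i\cdots\tau_2=\tau_{P^2,P^{i-1}}\tensor1^{n-i}$ satisfies
$\tau_ic=c\tau_1$ by naturality. So $\tau_i^2$ is the identity on
$cZ=t_{i-1}Z$, that is,
\begin{equation}\label{square}
\tau_i^2t_{i-1}z=t_{i-1}z\qquad(z\in Z,\ 1\le i\le n).
\end{equation}

(a) Tensoring over $k$ preserves kernels and intersections, so
$P^{n+1}(\zeta)$, like $Z$, lies in $P\tensor P^n(\zeta)$. On this space
naturality gives
$$\tau_1^2(1\tensor[\,.\,]_n)=
(1\tensor[\,.\,]_n)\,\tau_1\cdots\tau_n\tau_n\cdots\tau_1.$$
Cancel the squares in the last braid from the middle outwards. It acts
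on $P^{n+1}(\zeta)$ as $\zeta^{2n}=1$, and on $Z$ as the identity by
(\ref{square}).

(b) Put $f_i:=1^{i-1}\tensor[\,.\,]_2\tensor1^{n-i}$. Its domain is
$\Ker(\tau_i^2-1)$, so $D_i=f_it_{i-1}$ is defined on $Z$ by
(\ref{square}). By naturality, and by (\ref{square}) in the last line,
we have on $Z$
\begin{align*}
\tau_jD_i&=f_i\tau_{j+1}t_{i-1}=D_i\tau_{j+1}&&(i<j),\\
\tau_jD_i&=f_i\tau_jt_{i-1}=D_i\tau_{j+1}&&(i>j+1),\\
\tau_jD_j&=f_{j+1}\tau_j\tau_{j+1}t_{j-1}=D_{j+1}\tau_{j+1},\\
\tau_jD_{j+1}&=f_j\tau_{j+1}\tau_j^2t_{j-1}=D_j\tau_{j+1}.
\end{align*}
This is (\ref{equiv}). It shows that $\sum_iD_i(Z)$ is stable under each
$\tau_j$ and that $\tau_j^2D_i=D_i\tau_{j+1}^2=\zeta^2D_i$. Hence this
subspace is $B_n$-stable and lies in $P^n(\zeta)$.
\end{proof}

\begin{thebibliography}{HMS}

\bibitem[Ar]{Ar} A. Ardizzoni, {\em A first sight towards primitively
generated connected braided bialgebras}, arXiv:0805.3391.

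\bibitem[HMS]{HMS} O. Holtz, V. Mehrmann, and H. Schneider, {\em Potter,
Wielandt, and Drazin on the matrix equation $AB=\omega BA$: new answers
to old questions}, Amer. Math. Monthly {\bf 111} (2004), 655--667.

\bibitem[Kh]{Kh} V. K. Kharchenko, {\em An algebra of skew primitive
elements}, Algebra and Logic {\bf 37} (1998); arXiv:math/0006077.

\bibitem[P1]{P1} B. Pareigis, {\em On Lie algebras in braided
categories}, Banach Center Publ. {\bf 40} (1997), 139--158;
arXiv:q-alg/9612002.

\bibitem[P2]{P2} B. Pareigis, {\em On Lie algebras in the category of
Yetter-Drinfeld modules}, Appl. Categ. Structures {\bf 6} (1998),
151--175; arXiv:q-alg/9612023. Numbers refer to the arXiv version.

\bibitem[Po]{Po} H. S. A. Potter, {\em On the latent roots of
quasi-commutative matrices}, Amer. Math. Monthly {\bf 57} (1950),
321--322.

\bibitem[RSW]{RSW} V. Reiner, D. Stanton, and D. White, {\em The cyclic
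sieving phenomenon}, J. Combin. Theory Ser. A {\bf 108} (2004), 17--50.

\bibitem[Sa]{Sa} B. E. Sagan, {\em Congruence properties of
$q$-analogs}, Adv. Math. {\bf 95} (1992), 127--143.

\bibitem[Sch]{Sch} P. Schauenburg, {\em A characterization of the
Borel-like subalgebras of quantum enveloping algebras}, Comm. Algebra
{\bf 24} (1996), 2811--2823.

\bibitem[Ta]{Ta} M. Takeuchi, {\em Free Hopf algebras generated by
coalgebras}, J. Math. Soc. Japan {\bf 23} (1971), 561--582.

\bibitem[We]{We} C. Westerland, {\em Structure theorems for braided Hopf
algebras}, arXiv:2406.13874.

\end{thebibliography}

\end{document}
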